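\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Var}{Var}

\title[Power-law bounds for loop-weighted meandric systems]
{Power-law bounds for loop-weighted meandric systems through unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A16, 60C05, 82B41}

\begin{document}

\begin{abstract}
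Give each meandric system of size $n$ a weight $q$ per component. Di Francesco, Golinelli and Guitter conjectured that the total weight behaves like $R(q)^{2n}$ times a power of $n$. We prove that it lies between constant multiples of $R(q)^{2n}n^{-3}$ and $R(q)^{2n}n^{-3/2}$, for every $q\ge2$ and every $q=2\cos(\pi/p)$ with $p\ge3$ an integer. The constant in the lower bound is absolute, and its exponent is attained at $q=1$. The exponent $3$ also bounds that of every reflection-symmetric spin model on these maps, and that of Hamiltonian cycles on bicubic maps. The proof combines an inequality of Haagerup type with a localization argument.
\end{abstract}

\maketitle

\section{Model and main result}

\subsection{Definitions and some notation}

A \emph{meandric system} $M$ of size $n$ is a pair of non-crossing perfect matchings of the points $1,\dots,2n$ of the horizontal axis, one drawn with arcs above the axis and the other with arcs below it. The arcs form disjoint loops, the \emph{components} of $M$, whose number we denote by $\cc(M)$. There are $\Cat_n^2$ such systems, where $\Cat_n$ is the Catalan number. Those with $\cc(M)=1$ are the \emph{meanders}.

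Let $M_n$ be uniform among the systems of size $n$. F\'eray and Th\'evenin \cite{FT} proved a law of large numbers for $\cc(M_n)$. Janson and Th\'evenin \cite{JT} estimated high moments of the number of components of a given shape, deduced a central limit theorem, and asked, following Kargin \cite{Kargin}, about the total number. We study the exponential moments of this total number.

\begin{definition}
For $q>0$, the \emph{meander polynomial} and its \emph{growth constant} are
\begin{equation}
 m_n(q):=\sum_{M}q^{\cc(M)}=\Cat_n^2\,\E\bigl[q^{\cc(M_n)}\bigr],
 \qquad R(q):=\lim_{n\to\infty}m_n(q)^{1/2n},
\end{equation}
where the sum is over the systems of size $n$, and $m_0(q):=1$. We let $M_{n,q}$ be the random system that equals $M$ with probability $q^{\cc(M)}/m_n(q)$.
\end{definition}

Placing two systems side by side shows that $m_{n+n'}(q)\ge m_n(q)m_{n'}(q)$. Hence the limit exists, and $m_n(q)\le R(q)^{2n}$. The central conjecture of the subject, due to Di Francesco, Golinelli and Guitter \cite{DFGG97,DFGG00}, is that
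\begin{equation}\label{conj}
 m_n(q)\sim C(q)\,R(q)^{2n}\,n^{-\alpha(q)} .
\end{equation}
For $q=2\cos(\pi\theta)$ with $0<\theta<1/2$ they predict
\begin{equation}\label{kpz}
 \alpha(q)=2+\frac{1-c+\sqrt{(25-c)(1-c)}}{12},\qquad c=-1-\frac{6\theta^2}{1-\theta}.
\end{equation}
This decreases from the meander exponent $(29+\sqrt{145})/12\approx3.42$ at $q=0$, through $3$ at $q=1$, to $(13+\sqrt{13})/6\approx2.77$ at $q=2$. See \cite{BGP} for the geometry behind these predictions, and \cite{FN} for the coefficients of highest degree of $m_n(q)$.

The hard direction in \eqref{conj} is the lower bound. To bound $m_n(q)/R(q)^{2n}$ from below, one has to cut a large system into smaller ones, and closing up a piece by hand costs a factor exponential in the number of arcs cut. We know of no polynomial lower bound in the literature for any $q\neq1$. Let
\begin{equation}
 \cQ:=\{2\cos(\pi/p):p=3,4,5,\dots\}\cup[2,\infty).
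\end{equation}
This set contains the loop weights $1,\sqrt2,\sqrt3,2$ of percolation, the Ising model, and the three- and four-state Potts models. Our main result, proved in Section~\ref{Sloops}, is the following.

\begin{theorem}\label{Tmain}
For every $q\in\cQ$ there is $C_q<\infty$ such that, for all $n\ge1$,
\begin{equation}\label{main}
 10^{-6}\,\frac{R(q)^{2n}}{n^{3}}\ \le\ m_n(q)\ \le\ C_q\,\frac{R(q)^{2n}}{n^{3/2}} .
\end{equation}
In particular, $\E[q^{\cc(M_n)}]\ge10^{-6}(R(q)/4)^{2n}$.
\end{theorem}

The new part is the lower bound; the upper bound comes from a standard decomposition. The exponent $3$ is attained at $q=1$, since $\Cat_n^2\sim16^n/(\pi n^3)$. If \eqref{kpz} is right, the lower bound fails for every $q<1$. The theorem does not identify $\alpha(q)$, and it does not cover meanders themselves.

Theorem~\ref{Tmain} has consequences for the random system $M_{n,q}$. The \emph{height} $H(M)$ of a system is the largest number of arcs that pass over, or under, one point of the axis.

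\begin{theorem}\label{Tcons}
\begin{enumerate}
\item[(i)] For $q\in\cQ$, the ratio $m_{n+1}(q)/m_n(q)$ is non-decreasing in $n$ and equals $R(q)^2\bigl(1-O(n^{-1}\log n)\bigr)$, uniformly in $q$.
\item[(ii)] For $q\in\cQ$ and $n,k\ge1$,
\[
 \P\bigl(H(M_{n,q})\ge k\bigr)\le10^7n^4e^{-k^2/2n}.
\]
Thus $H(M_{n,q})\le3\sqrt{n\log n}$ with probability tending to $1$.
\item[(iii)] For almost every $q>2$ there are $\kappa_q$ and $\sigma_q>0$ such that, whenever $x_n/\sqrt{\log n}\to\infty$ and $x_n/\sqrt n\to0$,
\[
 \P\Bigl(\pm\frac{\cc(M_{n,q})-\kappa_qn}{\sigma_q\sqrt n}\ge x_n\Bigr)=\exp\Bigl(-(1+o(1))\frac{x_n^2}{2}\Bigr).
\]
\end{enumerate}
\end{theorem}

The method is not special to loops. Theorem~\ref{Tfinite} gives the same exponent for all reflection-symmetric models with finitely many spins. Corollary~\ref{Cbicubic} applies it to Hamiltonian cycles on bicubic maps, another open enumeration problem.

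\subsection{Related methods}

Meander polynomials at integer $q$ are moments of operators on free Fock spaces; see e.g.\ \cite{NZ}. Our Proposition~\ref{Punfold} is a version, for two stacks, of Haagerup's inequality for free groups \cite{Haagerup}. Analogues of that inequality are known for semicircular systems \cite{Bozejko} and for free quantum groups \cite{Vergnioux}. Chatterji, Pittet and Saloff-Coste \cite{CPS} used inequalities of this kind to bound return probabilities from below. For integer $q$, their argument combined with \cite{Bozejko} would give the exponent $6$. We reach $3$ by first localizing the operator, and we reach non-integer $q$ through Pasquier's height representation of loop models \cite{Pasquier}. Related operators on paths in a graph appear in \cite{GJS}.

\section{Preliminaries}

\subsection{More notation}\label{SSnot}

We work with a larger class of diagrams. An \emph{arc system} of length $N$ consists of the points $1,\dots,N$ and of non-crossing arcs above and below the axis. Each point $i$ has a \emph{type} $\tau_i\in\{\uparrow,\downarrow,\updownarrow\}$, according to whether it is an endpoint of one upper arc, of one lower arc, or of one of each. Meandric systems are the arc systems with all types equal to $\updownarrow$.

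The points cut the axis into \emph{gaps}, numbered $0,\dots,N$. The axis and the arcs cut the plane into \emph{faces}, two of which are unbounded. Each gap borders one upper face and one lower face.

\begin{definition}\label{Dmodel}
A \emph{spin model} consists of a countable set $\Sigma$ of colours, a function $\mu:\Sigma\to(0,\infty)$, and, for each type $\tau$, a function $w_\tau:\Sigma^2\times\Sigma^2\to[0,\infty)$ such that
\begin{equation}\label{sym}
 w_\tau(s,s')=w_\tau(s',s).
\end{equation}
An arc system of length $N$ with a colouring $\sigma$ of its faces has \emph{weight}
\begin{equation}\label{weight}
 \prod_{F\text{ face}}\mu(\sigma(F))\prod_{i=1}^Nw_{\tau_i}(s_{i-1},s_i),
\end{equation}
where $s_i\in\Sigma^2$ lists the colours of the upper and lower faces at gap $i$. The total weight of the coloured arc systems of length $N$ is denoted by $Z_N$.
\end{definition}

We read such a system from left to right. A \emph{state} is a pair $\omega=(\omega^+,\omega^-)$ of non-empty words over $\Sigma$. Its \emph{heights} $h^\pm(\omega)$ are the lengths of the two words minus one, and its \emph{top} $s(\omega)\in\Sigma^2$ is the pair of their last letters. To \emph{push} is to append a letter to a word, and to \emph{pop} is to delete its last letter. A \emph{move} of type $\uparrow$ applies one push or pop to $\omega^+$, a move of type $\downarrow$ does so to $\omega^-$, and a move of type $\updownarrow$ does so to each word. If a move of type $\tau$ leads from the state $\omega$ to the state $\omega'$, let
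\begin{equation}\label{X}
 X(\omega,\omega'):=w_\tau\bigl(s(\omega),s(\omega')\bigr)\prod_{x}\sqrt{\mu(x)},
\end{equation}
where $x$ runs over the one or two letters pushed or popped. All other entries of $X$ are zero. By \eqref{sym}, $X$ is symmetric. We assume throughout that it is a bounded operator on the $\ell^2$ space of the states; this is automatic when $\Sigma$ is finite.

A \emph{trajectory} is a sequence of moves, and its weight is the product of the corresponding entries of $X$. For $s=(s^+,s^-)\in\Sigma^2$, let $o_s$ be the state made of the one-letter words $s^+$ and $s^-$.

Given a coloured arc system, record at each gap the colours of the faces met by the two vertical half-lines that run from infinity to this gap. This gives a bijection with the trajectories that start and end at a state $o_s$. Each bounded face is pushed once and popped once. The weight \eqref{weight} is therefore $\mu(s^+)\mu(s^-)$ times the weight of the trajectory, and
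\begin{equation}\label{ZX}
 Z_N=\sum_{s\in\Sigma^2}\mu(s^+)\mu(s^-)\,X^N(o_s,o_s).
\end{equation}

\subsection{The key tool: unfolding a trajectory}

Consider a trajectory of length $n$ between arbitrary states. Let $a^\pm$ be the initial value of $h^\pm$ minus its minimum along the trajectory, and let $b^\pm$ be the final value minus this minimum. We call $\ba=(a^+,b^+,a^-,b^-)$ the \emph{profile} of the trajectory. Let $X_{n,\ba}(\omega,\omega')$ be the total weight of the trajectories of length $n$ from $\omega$ to $\omega'$ with profile $\ba$, so that $X^n=\sum_\ba X_{n,\ba}$.

Next, consider an arc system of length $2n$ with $k$ arcs over and $l$ arcs under the middle gap $n$. Number the faces over this gap by $0,\dots,k$ and the faces under it by $0,\dots,l$, starting from the unbounded ones. For $u,v\in\Sigma$, let $Z_{2n}^\ba(u,v)$ be the total weight of the coloured systems for which $k=a^++b^+$ and $l=a^-+b^-$, upper face number $a^+$ has colour $u$, and lower face number $a^-$ has colour $v$.

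\begin{proposition}\label{Punfold}
For every $n\ge1$ and every profile $\ba$,
\begin{equation}
 \|X_{n,\ba}\|^2\le\sup_{u,v\in\Sigma}\frac{Z_{2n}^\ba(u,v)}{\mu(u)\mu(v)} .
\end{equation}
\end{proposition}

\begin{proof}
Write $a=a^+$ and $b=b^+$. A trajectory with profile $\ba$ transforms the upper word as follows:
\[
 \xi\,u\,y_1\cdots y_a\ \longrightarrow\ \xi\,u\,z_1\cdots z_b .
\]
Here $u$ is a letter that is never popped, and $\xi$ is a possibly empty word. The lower word has a similar decomposition, with a word $\eta$ and a letter $v$. Neither the possible moves nor their weights depend on $\xi$ and $\eta$. Since $\ba$ is fixed, the quadruple $(\xi,u,\eta,v)$ can be read from the initial state, and also from the final state. Thus $X_{n,\ba}$ is a direct sum of matrices, one for each quadruple, and the matrix for $(\xi,u,\eta,v)$ depends only on $u$ and $v$. Call it $T^{u,v}$. Its rows are indexed by the letters that follow $u$ and $v$ in the initial state, and its columns by those that follow them in the final state. Hence
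\begin{equation}\label{HS}
 \|X_{n,\ba}\|^2=\sup_{u,v}\|T^{u,v}\|^2\le\sup_{u,v}\|T^{u,v}\|_{\mathrm{HS}}^2,
\end{equation}
where $\|\cdot\|_{\mathrm{HS}}^2$ is the sum of the squared entries.

Now take $\xi$ and $\eta$ empty, and put $y_0:=u$. The operations on the upper word include $a$ pops that reach a new minimal height, followed by $b$ pushes that are never undone. All other operations form well-bracketed blocks before, between and after these. We \emph{unfold} the trajectory: for each $1\le j\le a$, the pop that removes the initial letter $y_j$ and uncovers $y_{j-1}$ is replaced by a push of $y_{j-1}$. (On heights this is Pitman's transformation \cite{Pitman}.) Started from the one-letter word $y_a$, the new sequence of operations performs
\[
 y_a\ \longrightarrow\ y_a\,y_{a-1}\cdots y_0\,z_1\cdots z_b .
\]
Unfolding is a bijection onto the sequences of operations with this effect. Its inverse turns the first $a$ pushes that are never undone into pops. We unfold the lower word in the same way.

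Each entry of $T^{u,v}$ thus corresponds to exactly one state $\omega$ with heights $a^\pm+b^\pm$ whose letters number $a^+$ and $a^-$, counted from $0$, are $u$ and $v$. Let $\Omega$ be the set of these states, and let $s=(s^+,s^-)$ be the pair of first letters of $\omega\in\Omega$. The trajectories counted by the entry correspond to those from $o_s$ to $\omega$.

Unfolding changes neither the type of any move nor the top of any state, so the factors $w_\tau$ in \eqref{X} are unchanged. In the upper word, the factor $\prod_{j=1}^a\sqrt{\mu(y_j)}$ is replaced by $\prod_{j=0}^{a-1}\sqrt{\mu(y_j)}$, and $y_a=s^+$. The lower word is similar. So the entry equals
\[
 \Bigl(\frac{\mu(s^+)\mu(s^-)}{\mu(u)\mu(v)}\Bigr)^{1/2}X^n(o_s,\omega).
\]
As $X$ is symmetric, we obtain
\[
 \mu(u)\mu(v)\,\|T^{u,v}\|_{\mathrm{HS}}^2
 =\sum_{\omega\in\Omega}\mu(s^+)\mu(s^-)\,X^n(o_s,\omega)\,X^n(\omega,o_s).
\]
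The right-hand side is the total weight of the coloured systems of length $2n$ whose state at the middle gap lies in $\Omega$, which is $Z_{2n}^\ba(u,v)$. The result follows from \eqref{HS}.
\end{proof}

\subsection{Some lemmas}

Summing Proposition~\ref{Punfold} over all profiles would lose a factor $n^6$. The next lemma allows us to keep only the profiles of size $O(\sqrt n)$. It is a discrete form of the IMS localization formula \cite[Chapter~3]{CFKS}.

A \emph{window of width $K$} is a set of states of the form
\[
 B_{ij}:=\{\omega:\ i<h^+(\omega)\le i+K,\ \ j<h^-(\omega)\le j+K\},\qquad i,j\in\Z .
\]
For a window $B$, let $X_B$ be the matrix that agrees with $X$ on $B\times B$ and vanishes elsewhere.

\begin{lemma}\label{Lloc}
For every integer $K\ge2$,
\[
 \sup_B\|X_B\|\ge\cos^2\Bigl(\frac{\pi}{K+1}\Bigr)\|X\|,
\]
where $B$ runs over the windows of width $K$.
\end{lemma}

\begin{proof}
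Let $\vartheta:=\pi/(K+1)$. Define $\varphi(r):=\sqrt{2/(K+1)}\,\sin(r\vartheta)$ for $1\le r\le K$, and $\varphi(r):=0$ for all other integers $r$. Then $\sum_r\varphi(r)^2=1$. Since $\varphi(r-1)+\varphi(r+1)=2\varphi(r)\cos\vartheta$ for $1\le r\le K$, we also have $\sum_r\varphi(r)\varphi(r+1)=\cos\vartheta$.

Let $f\ge0$ be a function on the states with $\|f\|=1$, and put
\[
 f_{ij}(\omega):=\varphi(h^+(\omega)-i)\,\varphi(h^-(\omega)-j)\,f(\omega).
\]
Then $f_{ij}$ is supported in $B_{ij}$, and $\sum_{i,j}\|f_{ij}\|^2=1$. In the sum $\sum_{i,j}\langle f_{ij},Xf_{ij}\rangle$, each term $f(\omega)X(\omega,\omega')f(\omega')$ receives one factor $\cos\vartheta$ for each height changed by the move. These terms are non-negative, so
\[
 \cos^2\vartheta\,\langle f,Xf\rangle\le\sum_{i,j}\langle f_{ij},Xf_{ij}\rangle\le\sup_B\|X_B\| .
\]
Finally, $X$ is symmetric with non-negative entries, so $\|X\|$ is the supremum of $\langle f,Xf\rangle$ over such $f$.
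\end{proof}

The good windows may be arbitrarily far from height zero. This does no harm, because Proposition~\ref{Punfold} holds uniformly in the starting state.

\begin{lemma}\label{Lmain}
Fix $n\ge1$. Suppose that the numbers $Y_{k,l}\ge0$ satisfy
\begin{equation}\label{hyp}
 Z_{2n}^\ba(u,v)\le\mu(u)\mu(v)\,Y_{a^++b^+,\,a^-+b^-}
\end{equation}
for all $\ba$, $u$ and $v$. Then
\[
 \sum_{k,l\ge0}Y_{k,l}\ge10^{-6}\,n^{-3}\,\|X\|^{2n}.
\]
\end{lemma}

\begin{proof}
Let $Y:=\sum_{k,l}Y_{k,l}$, and let $B$ be a window of width $K$. A trajectory that stays in $B$ has its profile in $P:=\{0,\dots,K-1\}^4$. Thus $0\le X_B^n\le\sum_{\ba\in P}X_{n,\ba}$ entry by entry, and the same inequality holds between the norms. Since $X_B$ is self-adjoint, Proposition~\ref{Punfold} gives
\[
 \|X_B\|^n=\|X_B^n\|\le\sum_{\ba\in P}\bigl(Y_{a^++b^+,\,a^-+b^-}\bigr)^{1/2}\le K^2\,(K^2Y)^{1/2}.
\]
In the last step we used the Cauchy--Schwarz inequality, and the fact that each pair $(k,l)$ arises from at most $K^2$ of the $K^4$ profiles in $P$. By Lemma~\ref{Lloc},
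\begin{equation}\label{explicit}
 Y\ge K^{-6}\cos^{4n}\Bigl(\frac{\pi}{K+1}\Bigr)\|X\|^{2n}.
\end{equation}
Take $K=\lceil2\sqrt n\rceil$, so that $2\le K\le3\sqrt n$. We have $\cos x\ge e^{-2x^2/3}$ for $0\le x\le\pi/3$, so the power of the cosine in \eqref{explicit} is at least $e^{-2\pi^2/3}$. It remains to note that $3^6e^{2\pi^2/3}<10^6$.
\end{proof}

\section{A first case: finitely many colours}

When $\Sigma$ is finite, condition \eqref{hyp} is easy to meet.

\begin{theorem}\label{Tfinite}
For every spin model with finitely many colours, $R:=\lim_{n\to\infty}Z_{2n}^{1/2n}$ exists, and for all $n\ge1$,
\begin{equation}
 10^{-6}\Bigl(\min_{x\in\Sigma}\mu(x)\Bigr)^2\,\frac{R^{2n}}{n^3}\ \le\ Z_{2n}\ \le\ \Bigl(\sum_{x\in\Sigma}\mu(x)\Bigr)^2R^{2n}.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_{k,l}$ be $(\min\mu)^{-2}$ times the total weight of the coloured systems of length $2n$ with $k$ arcs over and $l$ arcs under the middle gap. Then \eqref{hyp} holds, and Lemma~\ref{Lmain} gives the lower bound with $\|X\|$ in place of $R$. The upper bound with $\|X\|$ in place of $R$ follows from \eqref{ZX}. Together they show that $R$ exists and equals $\|X\|$.
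\end{proof}

The theorem covers, for example, the Ising and Potts models on the faces, ferromagnetic or not, at every temperature.

Here is an application to counting. Let $J_n$ be the number of arc systems of length $2n$, with all types in $\{\uparrow,\downarrow\}$, in which every arc joins points of opposite parity. Closing the axis into a circle identifies these with the bipartite cubic planar maps on $2n$ vertices that carry a rooted Hamiltonian cycle. Guitter, Kristjansen and Nielsen \cite{GKN} conjectured that $J_n$ grows like an exponential times $n^{-(13+\sqrt{13})/6}$.

\begin{corollary}\label{Cbicubic}
Let $R_*:=\lim_{n\to\infty}J_n^{1/2n}$. Then $J_n\ge10^{-7}R_*^{2n}n^{-3}$ for all $n\ge1$.
\end{corollary}

\begin{proof}
Take three colours and $\mu=1$. Let $w_\updownarrow=0$, and let $w_\uparrow$ and $w_\downarrow$ be the indicator that the three faces at the point have distinct colours. This satisfies \eqref{sym}. A connected cubic planar map has exactly six such colourings if it is bipartite, and none otherwise; the two classes of vertices are those around which the colours appear clockwise and anticlockwise. Hence $Z_{2n}=6J_n$, and Theorem~\ref{Tfinite} applies.
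\end{proof}

\section{Extension to loop weights}\label{Sloops}

\subsection{The lower bound}

Fix $q\in\cQ$. We choose a graph with vertex set $\Sigma$, and a function $\mu$ on it, as follows.
\begin{itemize}
\item If $q=2\cos(\pi/p)$, the graph is the path on $\{1,\dots,p-1\}$, and $\mu(x):=\sin(\pi x/p)$.
\item If $q=2\cosh\lambda$ with $\lambda\ge0$, the graph is $\Z$, and $\mu(x):=e^{\lambda x}$.
\end{itemize}
In both cases the adjacency matrix $A$ satisfies
\begin{equation}\label{A}
 \sum_yA(x,y)\mu(y)=q\,\mu(x)\qquad\text{and}\qquad\|A\|\le q .
\end{equation}
Let $w_\uparrow=w_\downarrow=0$, and let
\begin{equation}\label{wloop}
 w_\updownarrow\bigl((x,x),(y,y)\bigr):=\frac{A(x,y)}{\sqrt{\mu(x)\mu(y)}},
\end{equation}
with $w_\updownarrow=0$ for all other arguments. Only meandric systems now have positive weight. Each row of $X$ has at most eight non-zero entries. Each of them is $1$ or of the form $\sqrt{\mu(y)/\mu(x)}$ with $x$ and $y$ adjacent, and so is at most $\sqrt q$. Hence $X$ is bounded.

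For $q\ge2$ there are infinitely many colours, and for $q>2$ we even have $\inf\mu=0$. We therefore need an exact computation in place of the argument for Theorem~\ref{Tfinite}.

\begin{lemma}\label{Lheights}
Let $M$ be a meandric system of size $n\ge1$, and let $F$ and $F'$ be two faces separated by exactly $t$ loops. The total weight of the colourings of $M$ with $\sigma(F)=u$ and $\sigma(F')=v$ is
\[
 \mu(u)\mu(v)\,A^t(u,v)\,q^{\cc(M)-t}.
\]
\end{lemma}

\begin{proof}
Add a point at infinity, so that the gaps $0$ and $2n$ become a single gap. The loops cut the sphere into \emph{regions}. The regions are the vertices of a tree whose edges are the loops. By \eqref{wloop}, a colouring has positive weight if and only if it is constant on each region and gives adjacent colours to adjacent regions. In that case each face of colour $x$ contributes $\mu(x)$ to \eqref{weight}, and each gap of colour $x$ contributes $\mu(x)^{-1}$.

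A region made of $f$ faces glued along $g$ gaps has Euler characteristic $f-g$. If it is bounded by $d$ loops, then $f-g=2-d$, so the region contributes $\mu(x)^{2-d}$. Root the tree at the region containing $F$. The weight can then be written as
\[
 \mu(u)^2\prod_{\text{edges}}\frac{\mu(\text{colour of the child})}{\mu(\text{colour of the parent})} .
\]
Sum over the colours of the regions that are not on the path from $F$ to $F'$, starting from the leaves. By \eqref{A}, each of these $\cc(M)-t$ regions gives a factor $q$. Along the path the product telescopes to $\mu(v)/\mu(u)$, and the path has $A^t(u,v)$ admissible colourings.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Tmain}]
Fix a colour $x$ and let $o:=o_{(x,x)}$. No loop separates the two unbounded faces. Applying Lemma~\ref{Lheights} to them, and using the correspondence with trajectories, we get
\begin{equation}\label{moment}
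 m_n(q)=X^{2n}(o,o)\le\|X\|^{2n}.
\end{equation}
Let $Y_{k,l}$ be the sum of $q^{\cc(M)}$ over the systems of size $n$ with $k$ arcs over and $l$ arcs under the middle gap. By \eqref{A} we have $A^t(u,v)\le\|A\|^t\le q^t$, so Lemma~\ref{Lheights} gives \eqref{hyp}. Lemma~\ref{Lmain} now yields
\[
 m_n(q)=\sum_{k,l}Y_{k,l}\ge10^{-6}n^{-3}\|X\|^{2n}.
\]
Together with \eqref{moment}, this shows that $\|X\|=R(q)$ and proves the lower bound in \eqref{main}. The last statement of the theorem follows from $\Cat_n\le4^nn^{-3/2}$.
\end{proof}

\subsection{The upper bound}

This part holds for every $q>0$. A system is \emph{irreducible} if no proper non-empty interval of its points is stable under both matchings. Let $G(z):=\sum_{n\ge0}m_n(q)z^n$, and let $I(z)=1+qz+\cdots$ be the same series restricted to irreducible systems. Every non-empty system arises in a unique way from an irreducible one, by inserting a possibly empty system after each of its points \cite{LZ}. Numbers of components add under this operation, so
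\begin{equation}\label{blocks}
 G(z)=I\bigl(zG(z)^2\bigr),\qquad\text{and hence}\qquad m_n(q)=\frac{1}{2n+1}\,[y^n]\,I(y)^{2n+1}
\end{equation}
by Lagrange inversion.

\begin{proof}[Proof of the upper bound in Theorem~\ref{Tmain}]
Let $\rho:=R(q)^{-2}$. For $0<z<\rho$, \eqref{blocks} gives $G(z)\ge qzG(z)^2$, so that $G(z)\le1/(qz)$. By monotone convergence $G(\rho)<\infty$, and $I(y_*)=G(\rho)$ for $y_*:=\rho G(\rho)^2$. Let $\zeta_1,\zeta_2,\dots$ be independent random variables with probability generating function $y\mapsto I(y_*y)/I(y_*)$. Then \eqref{blocks} reads
\[
 m_n(q)=\frac{G(\rho)\,\rho^{-n}}{2n+1}\,\P(\zeta_1+\dots+\zeta_{2n+1}=n).
\]
Each $\zeta_i$ takes both values $0$ and $1$ with positive probability. So the last probability is $O(n^{-1/2})$, by the Kolmogorov--Rogozin inequality \cite[Chapter~III]{Petrov}.
\end{proof}

\subsection{Consequences for the random system}

We keep the operator $X$ and the state $o$ from \eqref{moment}, and write $m_n$ and $R$ for $m_n(q)$ and $R(q)$.

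\begin{proof}[Proof of Theorem~\ref{Tcons}]
(i): By \eqref{moment} and the spectral theorem, $(m_n)$ is the moment sequence of a probability measure on $[0,R^2]$. Hence $r_n:=m_{n+1}/m_n$ is non-decreasing and at most $R^2$. Moreover $r_n^n\ge r_0\cdots r_{n-1}=m_n$, so \eqref{main} gives $r_n\ge R^2(10^6n^3)^{-1/n}$.

(ii): We use Carne's argument \cite{Carne}. Let $(S_t)$ be a simple random walk on $\Z$, and let $T_j$ be the Chebyshev polynomials. Then
\[
 (X/R)^t=\E\bigl[T_{|S_t|}(X/R)\bigr],\qquad\|T_j(X/R)\|\le1 .
\]
Let $\Pi$ be the projection onto the states with $h^+\ge k$. A move changes $h^+$ by at most one, so $\Pi\,T_j(X/R)\delta_o=0$ for $j<k$. For $1\le t\le n$ it follows that
\[
 \|\Pi X^t\delta_o\|\le R^t\,\P(|S_t|\ge k)\le2R^te^{-k^2/2n}.
\]
The probability that at least $k$ arcs of $M_{n,q}$ pass over gap $t$ is therefore
\[
 \frac{\langle\Pi X^t\delta_o,\,X^{2n-t}\delta_o\rangle}{m_n}\le2e^{-k^2/2n}\,\frac{R^{2n}}{m_n}\le2\cdot10^6n^3e^{-k^2/2n}.
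\]
By symmetry the same bound holds for $n<t<2n$, and for the lower arcs. A union bound completes the proof.

(iii): Let $\Lambda_n(\theta):=n^{-1}\log m_n(e^\theta)$ and $\Lambda(\theta):=2\log R(e^\theta)$. By \eqref{main} and \eqref{moment},
\begin{equation}\label{Lambda}
 0\le n\Lambda(\theta)-n\Lambda_n(\theta)\le\log(10^6n^3)\qquad\text{for all }\theta\ge\log2 .
\end{equation}

We first bound $\Lambda_n''(\log q)=n^{-1}\Var\cc(M_{n,q})$ from below. Call four consecutive points a \emph{cell} if they are stable under both matchings and an arc joins the first to the last. Distinct cells are disjoint, since the intersection of two stable sets is stable. A cell can be filled in three ways: one has two loops, and the other two have one loop. Deleting a cell leaves an arbitrary system of size $n-2$. So, for $q\ge2$ and $n\ge2$, the expected number of cells is
\[
 (2n-3)(q^2+2q)\frac{m_{n-2}}{m_n}\ge(2n-3)(q^2+2q)R^{-4},
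\]
by the proof of (i). Given the positions of the cells and everything outside them, the fillings are independent, and each contributes $2q/(q+2)^2$ to the variance of the number of loops. Thus on each compact subinterval of $[\log2,\infty)$ we have $\Lambda_n''\ge c>0$ for all $n\ge2$. Consequently $\Lambda(\theta)-c\theta^2/2$ is convex there.

A convex function has a second-order expansion at almost every point. So, for almost every $q>2$, there are $\kappa_q$ and $\sigma_q>0$ such that
\[
 \Lambda(\log q+\varepsilon)=\Lambda(\log q)+\kappa_q\varepsilon+\tfrac12\sigma_q^2\varepsilon^2+o(\varepsilon^2).
\]
Let $W_n:=(\cc(M_{n,q})-\kappa_qn)/(\sigma_q\sqrt n)$. For fixed real $y$, apply this expansion and \eqref{Lambda} with $\varepsilon=yx_n/(\sigma_q\sqrt n)\to0$. This gives
\[
 \log\E\bigl[e^{yx_nW_n}\bigr]=\tfrac12y^2x_n^2+o(x_n^2)+O(\log n)=\bigl(\tfrac12y^2+o(1)\bigr)x_n^2 .
\]
The claim follows from the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, applied to $W_n/x_n$ with speed $x_n^2$.
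\end{proof}

\section{Open problems}

Several natural questions lie beyond the method of this paper.

\begin{enumerate}
\item Is there a polynomial lower bound for $q\notin\cQ$, and in particular for meanders? A spin model that produces the weights $q^{\cc(M)}$ by local rules, as in Section~\ref{Sloops}, rests on the positivity of the Temperley--Lieb trace. For $q>0$ this positivity holds exactly on $\cQ$ \cite{Jones}, so a different idea seems necessary. By \eqref{kpz}, the bound with exponent $3$ should hold for all $q\ge1$.

\item For $q\in\cQ\cap(1,2]$, does $n^3m_n(q)/R(q)^{2n}$ tend to infinity? This would show that the loop weight changes the universality class. At $q=2$ our proof discards a factor $A^t(u,v)/2^t=O(t^{-1/2})$ in Lemma~\ref{Lheights}, so lower bounds on the nesting of loops could help.

\item Is $\cc(M_{n,q})$ asymptotically normal for every $q>0$? The error term in \eqref{Lambda} is a logarithm too large to give this for almost every $q>2$.
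\end{enumerate}

\end{document}
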